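# Optimal position and occupation time resetting in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle that is absorbed once its occupation time in a target $\mathcal M$ exceeds a threshold $a$, and whose position and occupation time are reset together at rate $r$. The mean first passage time (MFPT) of this model was obtained by Bressloff in one dimension, where its dependence on $r$ was explored graphically. We first prove, for a semi-infinite target and resetting to the interface, that the MFPT has at most one critical point. The optimal rate vanishes continuously at $a_c=0.1907\,L'^2/D$, where $L'$ is the length of the non-absorbing region and $D$ is the diffusivity. We then treat a bounded open target of any shape in $\mathbb R^d$. For large $a$ the optimal rate is unique, and we determine it and the optimal MFPT with exact prefactors. The latter grows like $a^2$ for $d=1$, like $e^{c\sqrt a}$ for $d=2$, and exponentially for $d\ge3$. Finally, we show that in every large reflecting domain with $d\geq2$ the optimal rate vanishes discontinuously. We locate this transition, which exceeds the threshold given by the initial slope of the MFPT by a factor that diverges with the volume.

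## 1. Introduction

Returning a diffusing particle to its starting point at a Poisson rate $r$ removes its longest excursions, and can turn an infinite MFPT into a finite one with an optimal rate $r_{\rm opt}$ [1–3]. In a bounded domain the MFPT is finite already, and resetting may be harmful. The usual test is the initial slope $\Delta T$ of the MFPT as a function of $r$. This is negative exactly when the coefficient of variation of the reset-free passage time exceeds one [4]. The test is only local. Discontinuous changes of $r_{\rm opt}$ are allowed by a Landau-type expansion [5], and have been found with two absorbing spheres [6] and with two resetting points [7].

For partially absorbing targets, the encounter-based approach lets absorption occur when a Brownian functional crosses a threshold [8]. Resetting of the boundary local time was studied in Refs. [9, 10]. Constant absorption rates were treated in Refs. [11, 12], the second of which proves uniqueness of the optimal rate for a point trap. The closest work is that of Bressloff [13], who introduced joint resetting of the position and the occupation time, and calculated the MFPT for one-dimensional (1D) targets with a fixed threshold. His plots indicate a unimodal MFPT, and a transition to a monotone one at a threshold read off from $\Delta T=0$. Higher dimensions were left open, since the Laplace inversion there involves a pair of Dirichlet-to-Neumann operators [13, 14].

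In this paper we prove the 1D transition, solve the optimization problem for large thresholds in every dimension, and show that the 1D picture fails in confined domains with $d\ge2$. We avoid the Laplace inversion by treating the threshold as the time variable of a semigroup. The tools are classical: weak-coupling expansions of the Birman–Schwinger operator [15, 16], Nagaev's perturbation method for Markov operators [17], and Kac's moment formula [18]. The scaling of occupation times in $d=1,2$ goes back to Darling and Kac [19]. The optimization results require more than that scaling, namely control of two derivatives in $r$, uniformly in the threshold.

In section 2 we calculate the Laplace transform of the absorption time without resetting. In section 3 we add resetting and characterize the critical points of the MFPT. The three main theorems are proved in section 4.

## 2. Partially absorbing target (no resetting)

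Let $X_t$ be Brownian motion with generator $D\nabla^2$ in $\Omega\subseteq\mathbb R^d$, reflected at $\partial\Omega$ and started at $x_0$. For a nonempty open target $\mathcal M\subset\Omega$ and a threshold $a>0$, set

$$A_t=\int_0^t I_{\mathcal M}(X_s)\,ds,\qquad \mathcal T_a=\inf\{t>0:A_t>a\},\qquad \widetilde J(r)=\mathbb E_{x_0}e^{-r\mathcal T_a}=e^{-\phi(r)} .$$

Paths with $\mathcal T_a=\infty$ contribute zero to all such expectations. For $\Omega=(-\infty,L']$, $\mathcal M=(-\infty,0)$ and $x_0=0$, it is known [13, section 4.1] that

$$\widetilde J(r)=e^{-ra}E(z),\qquad E(z)=e^{z^2}\operatorname{erfc}z,\qquad z=\sqrt{ra}\,\tanh\!\big(L'\sqrt{r/D}\big).\tag{2.1}$$

In the rest of this section $\Omega=\mathbb R^d$ and $\mathcal M$ is bounded. We assume nothing about its connectedness or its boundary, and $x_0$ is arbitrary. Fix a closed ball $B$ containing $\overline{\mathcal M}$ and $x_0$. Operators act on bounded Borel functions on $B$ with the supremum norm. Writing $p_t$ for the free heat kernel, define

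$$K_rf(x)=\int_{\mathcal M}G_r(x-y)f(y)\,dy,\qquad G_r=\int_0^\infty e^{-rt}p_t\,dt .$$

For $d\ge3$, the operator $K_0$ is compact with a positive symmetric kernel. Its largest eigenvalue $1/\lambda_0$ is therefore simple, with a continuous positive eigenfunction $v_0$. We normalize $\int_{\mathcal M}v_0^2=1$ and extend $v_0$ to $\mathbb R^d$ by $v_0=\lambda_0K_0v_0$. With $I=\int_{\mathcal M}v_0$, put

$$c_0=I\,v_0(x_0),\qquad b_3=\frac{\lambda_0^2I^2}{4\pi D^{3/2}},\qquad b_4=\frac{\lambda_0^2I^2}{16\pi^2D^2},\qquad b_d=\int_{\mathbb R^d}v_0^2\quad(d\ge5).$$

For $d\le2$ we set $\lambda_0=0$ and $v_0=1$. For $d=2$ we also need the geometric mean distance $\rho$ of the target and three related quantities:

$$\log\rho=\frac1{|\mathcal M|^2}\iint_{\mathcal M^2}\log|x-y|\,dx\,dy,\qquad r_*=\frac{4De^{-2\gamma_E}}{\rho^2},\qquad \ell=\log\frac{r_*}r,\qquad\beta=\frac{4\pi Da}{|\mathcal M|},$$

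where $\gamma_E$ is Euler's constant. Finally, let

$$\varepsilon(r)=\frac{2\sqrt{Dr}}{|\mathcal M|},\quad\frac{4\pi D}{|\mathcal M|\ell},\quad b_3\sqrt r,\quad b_4\,r\log\frac1r,\quad b_d\,r$$

for $d=1,2,3,4$ and $d\ge5$, respectively.

**Lemma 1.** *Let $r\to0$ in the sector $|\arg r|<\pi/4$ and let $a\to\infty$, at unrelated rates. Then $\phi$ is analytic in $r$, and there are constants $c_1,c_2$ such that*

$$\phi=a\varepsilon\,[1+o(1)],\qquad d=1,\tag{2.2}$$

$$\phi=\frac{\beta+c_1}{\ell}+\frac{c_2\beta}{\ell^3}+o\!\left(\frac1{|\ell|}+\frac\beta{|\ell|^3}\right),\qquad d=2,\tag{2.3}$$

$$\phi=\lambda_0a-\log c_0+a\varepsilon\,[1+o(1)]+o(1),\qquad d\ge3.\tag{2.4}$$

*Proof. Step 1: the leading eigenvalue.* We construct $\lambda(r)$ and $v_r$, analytic in the sector for small $|r|$, with $v_r=\lambda(r)K_rv_r$. We use analytic perturbation theory for a simple isolated eigenvalue [20].

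For $d\le2$, expanding $G_r$ gives $\varepsilon K_r=\Pi+\varepsilon N_r$. Here $\Pi$ is the rank-one projection $f\mapsto|\mathcal M|^{-1}\int_{\mathcal M}f$, and $N_r=N_0+O(|r|^{1/2})$. The kernel of $N_0$ is $-|x-y|/2D$ for $d=1$ and $(2\pi D)^{-1}\log(\rho/|x-y|)$ for $d=2$. Perturbing the eigenvalue 1 of $\Pi$ yields

$$\lambda=\varepsilon+O(\varepsilon^2),\qquad v_r=1+\varepsilon \hat v+o(\varepsilon),$$

with $\hat v$ independent of $r$. For $d=2$, the definition of $\rho$ gives $\Pi N_01=0$, and $|r|^{1/2}=o(\varepsilon)$. Hence in this case $\lambda=\varepsilon+c\,\varepsilon^3+o(\varepsilon^3)$ for a constant $c$.

For $d\ge3$, we have $G_0-G_r=\int_0^\infty(1-e^{-rt})p_t\,dt$. In the local $L^1$ sense this is asymptotic to

$$\frac{\sqrt r}{4\pi D^{3/2}}\quad(d=3),\qquad\frac{r\log(1/r)}{16\pi^2D^2}\quad(d=4),\qquad r\,G_0*G_0\quad(d\ge5).$$

First-order perturbation theory then gives $v_r\to v_0$ and

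$$\lambda-\lambda_0\sim\lambda_0^2\int_{\mathcal M}v_0(K_0-K_r)v_0\sim\varepsilon .$$

*Step 2: a semigroup in the threshold.* Define $Q^r_af(x)=\mathbb E_x[e^{-r\mathcal T_a}f(X_{\mathcal T_a})]$, so that $\widetilde J=Q_a^r1(x_0)$. By the strong Markov property, $Q^r_a$ is a contraction semigroup in $a$. The change of variables $t=\mathcal T_b$ shows that

$$K_rf(x)=\mathbb E_x\int_0^\infty e^{-rt}f(X_t)\,dA_t=\int_0^\infty Q_b^rf(x)\,db .$$

Thus $Q_a^rv_r=\lambda\int_a^\infty Q_b^rv_r\,db$, and solving this equation gives

$$Q^r_av_r=e^{-\lambda(r)a}v_r .\tag{2.5}$$

This also holds at $r=0$, by the same argument for $d\ge3$ and by recurrence for $d\le2$. Since $|1-e^{-rt}|\le3(1-e^{-|r|t})$, equation (2.5) implies

$$\|Q_1^r-Q_1^0\|\le\frac{3\,\|(Q_1^0-Q_1^{|r|})v_0\|}{\min_Bv_0}\longrightarrow0 .\tag{2.6}$$

*Step 3: a spectral gap.* Take concentric balls $U'\Subset U\subset\mathcal M$. From any $x\in B$, the event $X_{1/2}\in U'$ has probability bounded below. The missing occupation time $s=1-A_{1/2}$ lies in $[1/2,1]$. If the path stays in $U$ for a further time $s$, then $\mathcal T_1=1/2+s$. The Dirichlet heat kernel of $U$ is bounded below on $U'\times U'$ for such $s$, so $Q_1^0(x,dy)\ge c\,dy$ on $U'$, with $c>0$.

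The Markov operator $f\mapsto e^{\lambda_0}v_0^{-1}Q_1^0(v_0f)$ therefore satisfies Doeblin's condition. It follows that $e^{-\lambda_0}$ is a simple eigenvalue of $Q^0_1$ and that the remaining spectrum lies in a smaller disc. By (2.6) this persists for small $r$, and by (2.5) the perturbed eigenvalue is $e^{-\lambda(r)}$. Writing $Q^r_a=Q^r_{a-\lfloor a\rfloor}(Q^r_1)^{\lfloor a\rfloor}$, we obtain $\gamma>0$ such that, uniformly in small $r$,

$$e^{\lambda(r)a}Q^r_a=P_r+O(e^{-\gamma a}),\qquad P_r\to P_0 ,\tag{2.7}$$

where $P_r$ is the spectral projection onto $v_r$.

For $d\ge3$, $P_0$ commutes with $K_0$, so $P_0f=v_0\int_{\mathcal M}v_0f$ and $e^{\lambda a}\widetilde J\to c_0$. For $d\le2$, write $1=v_r+(1-v_r)$, and apply (2.5) to the first term and (2.7) to the second. This gives

$$e^{\lambda a}\widetilde J=1+\varepsilon\,(\hat v-P_0\hat v)(x_0)+o(\varepsilon).$$

Taking logarithms and inserting the expansions of $\lambda$ proves the lemma. ∎

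## 3. Position and occupation time resetting

Now let $(X_t,A_t)$ return to $(x_0,0)$ at Poisson rate $r$. Each attempt succeeds with probability $\widetilde J$ and lasts a mean time $(1-\widetilde J)/r$. The MFPT is therefore given by the standard renewal formula [4, 13]

$$T_r=\frac{1-\widetilde J(r)}{r\widetilde J(r)}=\frac{e^{\phi(r)}-1}{r}.\tag{3.1}$$

If $\mathcal T_a$ has a finite second moment, then $T_0=\mathbb E\mathcal T_a$ and

$$\Delta T\equiv\partial_rT_r|_{r=0}=T_0^2-\tfrac12\mathbb E\mathcal T_a^2 .$$

With $\vartheta=r\partial_r$, differentiation gives $r^2\partial_rT_r=e^\phi(\vartheta\phi-1+e^{-\phi})$. Hence $r>0$ is a critical point exactly when

$$\vartheta\phi=1-e^{-\phi},\tag{3.2}$$

and at such a point $\partial_r^2T_r>0$ exactly when

$$\vartheta^2\phi>e^{-\phi}\,\vartheta\phi .\tag{3.3}$$

Since $\mathcal T_a\ge a$, we have $\phi\geq ra$ and $\phi'\ge a$. Thus $T_r$ increases to infinity on $r\ge1/a$, and *every critical point satisfies $r<1/a$*.

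We will prove uniqueness by showing that $\partial_r^2T_r>0$ at every critical point. This suffices, because two local minima must be separated by a local maximum.

## 4. Analysis of the MFPT

### 4.1 Unbounded partially absorbing substrate

**Theorem 1.** *Let $\Omega=(-\infty,L']$, $\mathcal M=(-\infty,0)$ and $x_0=0$. Set $a_c=b_c^2L'^2/D\approx0.1907\,L'^2/D$, where $b_c$ is the positive root of*

$$b^3+\frac4{\sqrt\pi}\,b^2+\Big(\frac8\pi-2\Big)b-\frac4{3\sqrt\pi}=0 .\tag{4.1}$$

*For $a<a_c$, the MFPT has exactly one critical point $r_{\rm opt}>0$, which is its global minimum. For $a\ge a_c$ it is strictly increasing. As $a\uparrow a_c$, the rate $r_{\rm opt}$ vanishes linearly. For $L'=\infty$ there is exactly one critical point for every $a$.*

*Proof.* Choose units with $D=L'=1$, and put

$$\mu=\frac2{\sqrt\pi},\qquad m(z)=\frac{\mu}{E(z)},\qquad h(z)=\frac{m(z)-\mu}z,\qquad w(r)=\frac{\tanh\sqrt r}{\sqrt r}.$$

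Equations (2.1) and (3.1) become

$$T_r=\frac{e^{ra}-1}{r}+V(r),\qquad V=\frac{\sqrt a}{\mu}\,e^{ra}\,w(r)\,h(z),\qquad z=\sqrt a\,r\,w(r).\tag{4.2}$$

The first term is increasing and convex. It is therefore enough to show that $V''>0$ wherever $V'<0$.

*Step 1: bounds on $h$.* We claim that for $z\ge0$,

$$0<\frac{h'}h\le\frac{0.42}{\sqrt3},\qquad\frac{h''}h\ge-0.14 .\tag{4.3}$$

Let $k_j(z)$ be the cumulants of the probability density proportional to $e^{-u^2/4-zu}$ on $u>0$. They all tend to zero as $z\to\infty$. The normalization of this density is proportional to $E(z)$, and $m'=m^2-2zm$. Hence

$$k_1=m-2z,\qquad k_2=2-m',\qquad k_3=m'',\qquad k_4=-m'''.$$

Since $m'=mk_1>0$, we have $0<k_2<2$. Let $n=m-z>0$, so that $n^2=2-k_2+z^2$. Repeated differentiation gives

$$k_3'=-k_4=2nk_3-2k_2(2-k_2),\qquad k_4'=2nk_4-6(1-k_2)k_3 .\tag{4.4}$$

If $k_3$ were ever nonpositive, it would decrease from then on and could not tend to zero. So $k_3>0$, which is the convexity of the inverse Mills ratio [21], and $k_2\le k_2(0)=2-\mu^2<1$. The same argument now gives $k_4>0$, and hence $k_3\le k_3(0)=2\mu(\mu^2-1)$.

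The maximum of $k_4$ is either $k_4(0)=\mu^2(8-6\mu^2)<0.46$ or occurs where $k_4'=0$. In the second case, eliminate $k_3$ from (4.4) and use $n^2\ge1+s$, where $s=1-k_2\in(0,1)$. This gives

$$k_4\le\frac{6s(1-s^2)}{2+5s}<0.52 .$$

The last inequality is equivalent to $3.4s-6s^3<1.04$, whose left side is at most $\tfrac23(3.4)\sqrt{3.4/18}<0.99$.

Finally, $h(z)=\int_0^1m'(tz)\,dt$. Thus $h\ge\mu^2$, $0<h'\le\mu(\mu^2-1)$ and $h''\ge-0.52/3$. These bounds imply (4.3).

*Step 2: bounds on $w$.* Let $\alpha=-w'/w$. Then $\alpha=(1-q)/2r$, where $q=x/\sinh x$ and $x=2\sqrt r$. We claim that

$$w^2\le3\alpha,\qquad-\alpha'\ge\tfrac43\alpha^2 .\tag{4.5}$$

With $t=\tanh\sqrt r$, the first inequality reads $\operatorname{artanh}t\le t+\frac13\sum_{j\ge1}t^{2j+1}$, which holds term by term. For the second, $-4r^2\alpha'=2-q-q^2\cosh x$, so

$$\begin{aligned}12r^2\sinh^2\!x\,\big(-\alpha'-\tfrac43\alpha^2\big)&=2\sinh^2x+5x\sinh x-4x^2-3x^2\cosh x\\&=\sum_{j\ge3}(4^j-12j^2+16j)\frac{x^{2j}}{(2j)!}\ \ge\ 0 .\end{aligned}$$

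We also have $0<1-r\alpha\le1$ and $w''=(\alpha^2-\alpha')w>0$. Therefore

$$0<z'\le\sqrt a\,w,\qquad z''\ge-2\sqrt a\,\alpha w .\tag{4.6}$$

*Step 3: convexity at critical points.* Put $\delta=\alpha-a$ and $\xi=z'h'/h$, so that $V'/V=\xi-\delta$ and

$$\frac{V''}V=-\alpha'+\delta^2-2\delta\xi+z''\frac{h'}h+z'^2\,\frac{h''}h .$$

Suppose that $V'<0$ at some $r\ge0$. Then $0<\xi<\delta$, so $a=\sigma^2\alpha$ with $0<\sigma<1$. By (4.5), $\sqrt a\,w\le\sqrt3\,\sigma\alpha$. Equations (4.3) and (4.6) then give $\xi\le0.42\alpha$, and hence

$$\delta^2-2\delta\xi\ge-\delta\xi\ge-0.42(1-\sigma^2)\alpha^2 .$$

Bounding the other terms in the same way,

$$\frac{V''}{\alpha^2V}\ge\frac43-0.42(1-\sigma^2)-0.84\,\sigma-0.42\,\sigma^2\ge\frac43-1.26>0 .$$

Thus $\partial_r^2T_r>0$ at every critical point, including one at $r=0$. There is then exactly one positive critical point if $\Delta T<0$, and none otherwise.

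Expanding (4.2) with $b=\sqrt a$ shows that $\Delta T$ equals $b/2$ times the left side of (4.1). That cubic is increasing for $b>0$, which identifies $a_c$. At $(r,a)=(0,a_c)$ both $\partial_r^2T$ and $\partial_a\partial_rT$ are positive, so the implicit function theorem gives the linear vanishing.

For $L'=\infty$, take $w=r^{-1/2}$ and $\alpha=1/2r$. Then (4.5) and (4.6) still hold, and $T_r\to\infty$ as $r\to0$. ∎

### 4.2 Bounded partially absorbing substrate in $\mathbb R^d$

**Theorem 2.** *Let $\mathcal M\subset\mathbb R^d$ be nonempty, bounded and open, and let $x_0\in\mathbb R^d$. For all sufficiently large $a$, the MFPT has exactly one critical point $r_{\rm opt}$, which is its global minimum. As $a\to\infty$, the ratio of $r_{\rm opt}$ and of $T_{r_{\rm opt}}$ to the following expressions tends to one.*

| $d$ | $r_{\rm opt}$ | $T_{r_{\rm opt}}$ |
|---|---|---|
| $1$ | $\zeta^2\lvert\mathcal M\rvert^2/(4Da^2)$ | $4(e^\zeta-1)Da^2/(\zeta^2\lvert\mathcal M\rvert^2)$ |
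| $2$ | $r_*\,e^{-\sqrt\beta}$ | $r_*^{-1}e^{2\sqrt\beta}$ |
| $3$ | $4/(b_3a)^2$ | $(b_3a)^2\,e^{\lambda_0a+2}/(4c_0)$ |
| $4$ | $1/(b_4\,a\log a)$ | $b_4\,(a\log a)\,e^{\lambda_0a+1}/c_0$ |
| $\ge5$ | $1/(b_d\,a)$ | $b_d\,a\,e^{\lambda_0a+1}/c_0$ |

*Here $\beta=4\pi Da/|\mathcal M|$, and $\zeta\approx1.5936$ is the positive root of $\zeta=2(1-e^{-\zeta})$.*

*Proof.* For large fixed $a$, Lemma 1 gives $\phi/r\to\infty$ as $r\to0$. Hence $T_r$ diverges at both ends of $(0,\infty)$ and has a minimum.

Now let $a\to\infty$, and let $r$ be any critical point. Since $r<1/a$, Lemma 1 applies. By Cauchy's estimates on discs of radius $1/2$ in the variable $\log r$, we may apply $\vartheta$ and $\vartheta^2$ to its expansions without changing the order of the errors. It remains to solve (3.2) and verify (3.3).

For $d=1$, we have $\vartheta\phi\sim\phi/2$ and $\vartheta^2\phi\sim\phi/4$. Equation (3.2) gives $(1-e^{-\phi})/\phi\to1/2$, so $a\varepsilon\sim\phi\to\zeta$. Condition (3.3) holds because $e^{-\zeta}<1/2$.

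For $d=2$, put $\omega=1/\ell+\beta/\ell^3$. Since $\vartheta\ell=-1$,

$$\phi\sim\frac\beta\ell,\qquad\vartheta\phi=\frac\beta{\ell^2}+o(\omega),\qquad\vartheta^2\phi=\frac{2\beta}{\ell^3}+o(\omega).$$

In particular $\vartheta\phi=o(\phi)$, so (3.2) forces $\phi\to\infty$ and $\vartheta\phi\to1$. It follows that $\beta\sim\ell^2$, $\omega\sim2/\ell$ and $e^{-\phi}=o(1/\ell)$. Returning to (3.2), we get $\beta/\ell^2=1+o(1/\ell)$. Hence

$$\ell=\sqrt\beta+o(1),\qquad\phi=\sqrt\beta+o(1).$$

Condition (3.3) holds because $\vartheta^2\phi\sim2/\ell$.

For $d\ge3$, set $\nu=1/2$ if $d=3$ and $\nu=1$ otherwise. Then $\vartheta^j\phi=a\varepsilon\,[\nu^j+o(1)]+o(1)$ for $j=1,2$. Since $\phi\to\infty$, equation (3.2) gives $a\varepsilon\to1/\nu$. Therefore $\vartheta^2\phi\to\nu$, which verifies (3.3), and $e^\phi\sim e^{\lambda_0a+1/\nu}/c_0$.

In each case, solving for $r$ and substituting into (3.1) gives the table. ∎

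By reflection, the finite substrate of length $L$ in Ref. [13] is the case $\mathcal M=(-L,L)$. The 1D constant $\zeta$ is that of Evans and Majumdar [1], with an effective target distance $2Da/|\mathcal M|$. This parallels the shift of the starting point found for local time thresholds [9].

The planar law is of a different kind. At fixed small $r$ the MFPT is exponential in $a$, and optimizing over $r$ reduces it to a stretched exponential. The shape of the target then enters only through its area and $\rho$.

### 4.3 Bounded domains

Theorem 1 shows that $\Delta T=0$ locates the transition for a semi-infinite substrate. We now show that this is not true in general, even in 1D.

**Proposition.** *Let $\Omega=[-L,L']$, $\mathcal M=(-L,0)$ and $x_0=0$. If $L/L'$ is small enough, there are thresholds for which $\Delta T>0$ and yet $\min_rT_r<T_0$.*

*Proof.* Take $D=L'=1$ and $a=\theta L$, and write $\psi(r)=\sqrt r\tanh\sqrt r$. For $r\geq-1$, let $k$ be the smallest real or imaginary solution of $k\tan kL=\psi(r)$. Define

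$$v(x)=\cos k(x+L)\quad(x\le0),\qquad v(x)=\cos kL\,\frac{\cosh[\sqrt r(1-x)]}{\cosh\sqrt r}\quad(x\ge0).$$

Then $e^{-rt+(r+k^2)A_t}v(X_t)$ is a positive local martingale. As $L\to0$, we have $k^2L\to\psi(r)$ and $v\to1$ on $\overline{\mathcal M}$.

Optional stopping at $\mathcal T_a$ gives $\widetilde J\to e^{-\theta\psi(r)}$ for $r>0$. At $r=-1$, Fatou's lemma shows that $\mathbb Ee^{\mathcal T_a}$ stays bounded, so the moments converge as well. Thus $T_r$, $T_0$ and $\Delta T$ converge to the corresponding quantities for

$$\frac{e^{\theta\psi(r)}-1}r=\theta+\theta\Big(\frac\theta2-\frac13\Big)r+\theta\Big(\frac{\theta^2}6-\frac\theta3+\frac2{15}\Big)r^2+\cdots .$$

At $\theta=2/3$ the linear coefficient vanishes and the quadratic one is $-4/405$. For $\theta$ slightly larger, the initial slope is positive while the function still takes a value below $\theta$. Both strict inequalities persist for small $L$. ∎

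In higher dimensions this behavior occurs in every sufficiently large domain. Fix $\mathcal M$ and $x_0$ as in Theorem 2. Let $\Omega=R\,\Omega_1$, where $\Omega_1$ is a smooth bounded connected domain containing the origin, and set $\tau=|\Omega|/|\mathcal M|$. Define

$$\Lambda=\log\tau,\quad a_*=\frac{|\mathcal M|(\log\tau)^2}{16\pi D}\quad(d=2);\qquad\Lambda=1,\quad a_*=\frac{\log\tau}{\lambda_0}\quad(d\ge3).$$

Units are fixed, and constants are independent of $R$, $a$ and $r$.

**Theorem 3.** *Let $d\ge2$. There is a constant $C_0$ such that, for every $\eta\in(0,1)$ and all sufficiently large $R$:*

1. *If $a\ge C_0\Lambda$, then $\Delta T>0$, and $T_r>T_0$ for $0<r\le1/(2T_0)$.*
2. *If $C_0\Lambda\le a\le(1-\eta)a_*$, then $\min_rT_r\le\tau^{-\eta/3}\,T_0$.*
3. *If $a\ge(1+\eta)a_*$, then $T_r>T_0$ for all $r>0$.*

*Consequently $a_c=\sup\{a:\min_rT_r<T_0\}$ satisfies $a_c\sim a_*$ as $R\to\infty$. Near $a_c$, every optimal rate is either zero or larger than $1/(2T_0)$, so the transition is discontinuous.*

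*Proof. Heat kernel estimates.* Let $p_t^\Omega$ be the Neumann heat kernel. Rescaling the standard Gaussian bound and spectral gap for $\Omega_1$ [22] gives

$$p^\Omega_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t}\quad(t\le R^2),\qquad\big|p_t^\Omega-|\Omega|^{-1}\big|\le CR^{-d}e^{-ct/R^2}\quad(t\ge R^2).$$

Let $\sigma_R$ be the exit time from a ball in $\Omega$ centered at the origin, with radius proportional to $R$. The free and reflected motions agree up to $\sigma_R$. Decomposing both at this time shows that $|p_t^\Omega(x,y)-p_t(x-y)|\le CR^{-d}$ for $x,y\in B$ and $t\le R^2$. Hence the Neumann Green's function satisfies

$$G_r^\Omega(x,y)=\frac1{r|\Omega|}+\int_0^{R^2}e^{-rt}p_t(x-y)\,dt+O(R^{2-d}),\tag{4.7}$$

uniformly in $r>0$ and $x,y\in B$.

*Part 1.* Define $H(x)=\int_0^\infty[\mathbb P_x(X_t\in\mathcal M)-1/\tau]\,dt$. The estimates above give $\sup_\Omega|H|\le C\Lambda$. They also show that the oscillation of $H$ on $B$ is at most $C$, because $|p_t(x-y)-p_t(x'-y)|\le Ct^{-d/2-1}$ for $x,x',y\in B$.

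The process $H(X_t)+A_t-t/\tau$ is a martingale, and $X_{\mathcal T_a}\in B$. Optional stopping therefore yields

$$|T_0-\tau a|\le C\tau,\qquad\sup_{x\in\Omega}\mathbb E_x\mathcal T_a\le\tau(a+C\Lambda).\tag{4.8}$$

Next use $\mathcal T_a^2=2\int_0^{\mathcal T_a}(\mathcal T_a-t)\,dt$, the Markov property, and the identity $\int_0^{\mathcal T_a}(a-A_t)\,dt=\int_0^a\mathcal T_b\,db$. For $a\ge1$, these give

$$\mathbb E\mathcal T_a^2\le2\tau\,\mathbb E\int_0^{\mathcal T_a}(a-A_t+C\Lambda)\,dt\le\tau^2(a^2+C'\Lambda a).$$

Thus, for $a$ larger than a constant,

$$\operatorname{Var}(\mathcal T_a)/T_0^2\le C\Lambda/a .\tag{4.9}$$

Choose $C_0$ so that $a\ge C_0\Lambda$ implies $\mathbb E\mathcal T_a^2\le\frac54T_0^2$ and $T_0\ge\tau$. Then $\Delta T>0$. With $u=rT_0$, the inequality $T_r>T_0$ is equivalent to

$$(1+u)\widetilde J<1 .\tag{4.10}$$

Since $\widetilde J\le1-u+\frac58u^2$, this holds for $0<u\le1/2$.

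*Part 2.* The MFPT is nondecreasing in $a$, and $T_0\ge\tau$. It is therefore enough to bound $T_r$ at $a=(1-\eta)a_*$, with $r$ the free-space optimal rate for this threshold.

By Theorem 2, both the free-space MFPT and $1/r$ are at most $\tau^{\sqrt{1-\eta}+o(1)}$, and $R\sqrt r\ge cR^{1/2}$. In particular the free-space value of $\widetilde J$ is at least $1/\tau$. The free and confined values of $\widetilde J$ differ by at most

$$\mathbb Ee^{-r\sigma_R}\le Ce^{-cR\sqrt r}=o(1/\tau).$$

Their ratio thus tends to one, and in $\Omega$ we have $T_r\le1/(r\widetilde J)\le\tau^{\sqrt{1-\eta}+o(1)}$. The claim follows from $\sqrt{1-\eta}\le1-\eta/2$.

*Part 3.* In this range $\Lambda/a\to0$ uniformly. By (4.9), $\widetilde J-e^{-u}\to0$ uniformly for bounded $u$. Together with part 1, this proves (4.10) for $0<u\le u_1$, for any fixed $u_1$ and large $R$. Since $T_r$ increases for $r\ge1/a$, it remains to consider $u\ge u_1$ and $r\le1/a$. In that range $u\le2\tau$ by (4.8).

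Let $S$ be an independent exponential time of rate $r$, so that $\widetilde J=\mathbb P(A_S>a)$. Kac's formula [18] states that $\mathbb E_xA_S^n=n!\,(K_r^\Omega)^n1(x)$, where $K_r^\Omega$ is $K_r$ with kernel $G_r^\Omega$. If $K_r^\Omega v_0\le\kappa v_0$ on $B$, then $\mathbb EA_S^n\le C\,n!\,\kappa^n$. The exponential Markov inequality then gives, for every $\eta'\in(0,1)$,

$$\phi\ge(1-\eta')\,a/\kappa-C_{\eta'} .\tag{4.11}$$

By (4.7) and (4.8), we can choose $\kappa$ with

$$\frac\kappa a\le\frac Cu+\frac{1+o(1)}{\lambda_0a}\quad(d\ge3),\qquad\frac\kappa a\le\frac Cu+\frac{\log(\tau a)+C-\log(1+u)}\beta\quad(d=2).$$

Multiply these bounds by $\log(1+u)$. For $d\ge3$, use $u\le2\tau$. For $d=2$, use

$$\frac{[\log(\tau a)+C-\log(1+u)]\log(1+u)}{\beta}\le\frac{[\log(\tau a)+C]^2}{4\beta},$$

whose right side decreases in $a$. In both cases, $a\ge(1+\eta)a_*$ implies

$$\frac\kappa a\log(1+u)\le\frac{C\log(1+u)}u+\frac{1+o(1)}{1+\eta}\le\frac1{1+\eta/2}$$

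once $u_1$ and $R$ are large. Choose $\eta'$ with $(1-\eta')(1+\eta/2)>1$, then $u_1$, and then $R$. Equation (4.11) gives $\phi>\log(1+u)$, which is (4.10). ∎

The slope test detects a benefit of resetting only for $a<C_0\Lambda$, whereas $a_c/\Lambda$ is of order $\log\tau$ for every $d\ge2$. For almost all thresholds below $a_c$, weak resetting is therefore harmful, while a suitable finite rate reduces the MFPT by a power of the volume.

## 5. Conclusion

We have determined the optimal resetting rate for threshold absorption in three settings. For the semi-infinite substrate of Ref. [13], the MFPT is unimodal or monotone, and the transition between the two is continuous with an explicit critical threshold. For a bounded target in free space and a large threshold, the optimum is unique and obeys the laws of Theorem 2. Under confinement in $d\ge2$, the transition is discontinuous. To leading order, it occurs where the optimal free-space MFPT reaches the reset-free value $a|\Omega|/|\mathcal M|$.

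Several questions remain. Theorem 1 assumes resetting to the interface, and the uniqueness in Theorem 2 is proved only for large thresholds. Theorem 3 confines the transition to a window of vanishing relative width, but does not exclude several switches inside that window. Theorem 1 and the Proposition also suggest a tricritical value of $L/L'$ for the finite interval, which we have not located.
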